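\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm,framed,algorithm,algorithmic}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\rt}{\mathtt{r}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title{The Throughput--Delay Price of Broadcasting\\ without Network Coding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how much delay a network loses by broadcasting with store-and-forward routing instead of network coding. By Edmonds' theorem it loses no throughput. We show that it can lose a polynomial factor in delay, and we determine the trade-off for Directed Acyclic Graphs (DAGs). Suppose that routing may run at a $1/\beta$ fraction of the coded rate, where $\beta>1$ is fixed and not an integer. Then, for divisible data, the worst-case ratio of the two delays over $n$-node DAGs with link latencies is $\Theta(n^{1/\lceil\beta\rceil})$. Keeping the ratio below $\alpha$, for $\log^2 n\le\alpha\le n$, costs a factor $\Theta(\log n/\log\alpha)$ in throughput. In an arbitrary directed network whose time-variation is known in advance, routing comes within $O(\log n)$ of coding in throughput and delay simultaneously. This fails when the topology is redrawn independently in every slot: a causal routing policy may need polynomially larger delay even at a polynomially smaller rate. Our lower bound also shows that the coding gap for broadcast completion time in undirected graphs is $\Omega(\log n/\log\log n)$. It was previously known to lie between $3/2$ and $O(\log n)$.
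\end{abstract}

\section{Introduction}\label{sec:intro}
In the \emph{Broadcast problem}, a stream of data arriving at a source has to reach every node of a network. A policy may be \emph{store-and-forward}, so that nodes only copy what they receive, or it may use \emph{network coding} \cite{acly}. When only some of the nodes are receivers, coding can raise the throughput of a directed network by a polynomial factor \cite{ll}. When all nodes are receivers, Edmonds' tree-packing theorem \cite{edmonds} shows that it does not raise the throughput at all.

A line of work on throughput-optimal broadcast without coding rests on this fact. Massouli\'e et al.\ \cite{massoulie} give a local randomized policy for wired networks. Sinha et al.\ \cite{splm} give a Max-Weight policy for static wireless DAGs. Sinha, Tassiulas and Modiano \cite{stm} extend it to time-varying DAGs, and they name complexity and end-to-end delay as reasons to avoid coding. Sinha and Modiano \cite{umw} treat arbitrary topologies. These results concern throughput and stability. Live streams also have deadlines, and the results do not say whether store-and-forward policies can match coding in throughput and delay at the same time.

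Less is known about that question. Coding can help a single unicast with a hard deadline \cite{wc}, and it can shorten the completion time of multiple unicasts \cite{hwz}. The work closest to ours is that of Emdin, Guerraoui and Paramonov \cite{egp}, on the time needed to broadcast $k$ packets in a static undirected graph. They show that the largest ratio between the routing time and the coding time is at least $3/2$ and at most $O(\log n)$. Their upper bound builds on the low-diameter tree packings of Chuzhoy, Parter and Tan \cite{cpt}. It traverses paths in reverse, so it does not apply to directed networks.

There is also a literature on cheap spanning trees of small depth in undirected graphs. Marathe et al.\ \cite{marathe} lose $O(\log n)$ in both cost and depth by repeatedly pairing terminals. Kapoor and Sarwat \cite{ks} lose $O(1/\epsilon)$ in cost and $O(n^\epsilon/\epsilon)$ in depth by repeatedly cutting a tree into shallow pieces. Both compare with the best tree. A comparison with coding must instead start from a fractional flow solution, as in the undirected roundings of \cite{cj,gh}. Elkin and Kortsarz \cite{ek} reduce the terminals of a directed broadcast problem by serving pairs of them from a common upstream node. We use all three reduction ideas.

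In this paper we start from the model of \cite{stm} and compare the two classes of policies at every throughput. Our contributions are as follows.
\begin{itemize}
\item We characterize the delay penalty of store-and-forward broadcast in static DAGs. At a $1/\beta$ fraction of the coded rate it is $\Theta(n^{1/\lceil\beta\rceil})$, for every fixed non-integer $\beta>1$ (Theorem~\ref{thm:main}). In particular, at any fixed load between $1/2$ and $1$, there are DAGs in which every store-and-forward policy has mean delay $\Omega(\sqrt n)$ times the coded delay. With unit latencies, as in \cite{stm}, the factor is $\Omega(n^{1/4})$.
\item We show that the completion-time gap of \cite{egp} is $\Omega(\log n/\log\log n)$ in their own model (Corollary~\ref{cor:completion}). This determines it up to a factor $O(\log\log n)$.
\item We prove a low-depth version of Edmonds' theorem for all directed networks. Routing is within $O(\log n)$ of coding in both throughput and delay, under any interference constraints and any time-variation that is known in advance (Theorem~\ref{thm:known}).
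\item We show that advance knowledge is necessary. With i.i.d.\ configurations, coding can achieve rate $1$ and delay $5$ where causal routing needs delay $n^{\Omega(1)}$ even at rate $n^{-\Omega(1)}$ (Theorem~\ref{thm:random}).
\end{itemize}

Section~\ref{sec:model} describes the model. Section~\ref{sec:penalty} defines the delay penalty, states its characterization and gives the lower bounds. Section~\ref{sec:policy} constructs the matching policy. Section~\ref{sec:varying} treats time-varying networks, and Section~\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Network Model}\label{sec:model}
A network is a directed graph $\mathcal G=(V,E)$ with $n$ nodes and a source $\rt$. Time is slotted. Link $e$ has a capacity $c_e$ and a latency $\ell_e\in\{1,2,\dots\}$, and data sent on it in slot $t$ is available at its head at the start of slot $t+\ell_e$. The model of \cite{stm} has $\ell_e=1$. Interference is described by the set $\mathcal S\subseteq\{0,1\}^E$ of feasible link activations. The network is \emph{wired} if every activation is feasible.

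We treat data and slots as divisible. Thus a unit of data may be split into arbitrarily small pieces, and the vector $\bm\mu(t)$ of link rates in slot $t$ may be any point of
\[
\Gamma=\mathrm{conv}\{(c_es_e)_{e\in E}:\bm s\in\mathcal S\}.
\]
Our policies use this assumption. Our lower bounds on routing hold in spite of it, and hence also for indivisible packets. Unless stated otherwise, $\lambda$ units of data arrive at $\rt$ at the start of every slot. Link rates do not depend on the contents of the data.

\subsection{Notations and Nomenclature}
A \emph{tree} is always rooted at $\rt$ and directed away from it. The latency of a path or tree is the sum of the latencies of its links. The \emph{depth} of a node in a tree is the latency of its tree path, and the depth of the tree is the largest depth of a node.

Let $\bm x\in\mathbb R_+^E$. An \emph{$\bm x$-fan} at a node $v$ is a probability distribution $P_v$ on the paths from $\rt$ to $v$ under which each link $e$ is used with probability at most $x_e$. The fan is \emph{$\Lambda$-short} if all of its paths have latency at most $\Lambda$. Each fan has to fit under $\bm x$ on its own; the loads of different fans are not added.

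\subsection{Model of Time-varying Connectivity}
As in \cite{stm}, the \emph{configuration} $\sigma(t)$ is the set of links that are ON in slot $t$, and only activations contained in $\sigma(t)$ may be used in that slot. The states of different links may be correlated. A policy is \emph{causal} if its decisions in slot $t$ use no information about later slots. A network is \emph{static} if all links are always ON. It is \emph{symmetric} if it is static and wired and every link has a reverse link of the same capacity and latency. Symmetric networks model undirected graphs.

\section{Definition and Characterization of the Delay Penalty}\label{sec:penalty}
\begin{definition}
Under a \emph{coded} policy, a node may transmit any function of what it has received. Under an \emph{uncoded} (store-and-forward) policy, it may transmit only copies of pieces of source data that it holds. A policy \emph{achieves} $(\lambda,D)$ if, at arrival rate $\lambda$, every node knows the data of slot $t$ by the start of slot $t+D$, for every $t$.
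\end{definition}

\begin{definition}
The \emph{delay penalty} $\alpha_{\mathrm{DAG}}(n,\beta)$ is the infimum of all $\alpha$ with the following property. In every static DAG with at most $n$ nodes, if some coded policy achieves $(\lambda,D)$, then some uncoded policy achieves $(\lambda/\beta,\alpha D)$. The penalties $\alpha_{\mathrm{sym}}$ and $\alpha_{\mathrm{dir}}$ are defined in the same way for symmetric networks and for all static directed networks.
\end{definition}

The following is our main result.
\begin{framed}
\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(a)] For every fixed non-integer $\beta>1$,
\[
\alpha_{\mathrm{DAG}}(n,\beta)=\Theta\big(n^{1/\lceil\beta\rceil}\big).
\]
\item[(b)] Uniformly for $\log^2n\le\alpha\le n$, the infimum of all $\beta\ge1$ with $\alpha_{\mathrm{DAG}}(n,\beta)\le\alpha$ is $\Theta(\log n/\log\alpha)$. The same holds for $\alpha_{\mathrm{sym}}$.
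\end{enumerate}
\end{theorem}
\end{framed}
The lower bounds come from Theorem~\ref{thm:lower} below, and the upper bounds come from the policy of Section~\ref{sec:policy}. Appendix~\ref{app:main} puts them together.

\subsection{A Cut-set Bound for Coded Policies}
Consider a window consisting of the slots $t_0,\dots,t_1-1$, with link rates $\bm\mu(t)$. Its \emph{time-expanded network} is a DAG with nodes $(v,t)$, $t_0\le t\le t_1$, and source $(\rt,t_0)$. It has storage links $(v,t)\to(v,t+1)$ of infinite capacity. For $e=(u,v)$ and $t+\ell_e\le t_1$, it has a link $(u,t)\to(v,t+\ell_e)$ of capacity $\mu_e(t)$, which we call $(e,t)$. The following standard bound is all that we use about a general coded policy. Here and below we may take $D$ to be an integer.

\begin{framed}
\begin{lemma}\label{lem:cut}
Suppose that a coded policy with link rates $\bm\mu(t)$ achieves $(\lambda,D)$.
\begin{enumerate}
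\item[(a)] In the time-expanded network of any window of $W+D$ slots, $W\ge1$, every node $(v,t_1)$ has an $\bm x$-fan, where $x_{(e,t)}=\mu_e(t)/(\lambda W)$ and $x=1$ on storage links.
\item[(b)] Let the network be static and $0<\epsilon\le1/2$. There is $\bar{\bm\mu}\in\Gamma$ such that every node of $\mathcal G$ has a $(2D/\epsilon)$-short $\bm x$-fan, where $\bm x=(1+\epsilon)\bar{\bm\mu}/\lambda$.
\end{enumerate}
\end{lemma}
\end{framed}
\begin{proof} See Appendix~\ref{app:cut}. \end{proof}

Under an uncoded policy, on the other hand, a piece of data that reaches all nodes defines a spanning tree, formed by the links on which the nodes first receive it. The depth of this tree is at most the delay of the piece. So the question is how well short fans can be turned into shallow spanning trees.

\subsection{An Illustrative Example}
We describe the obstruction informally. Take a chain of $M$ stages, each with $m$ parallel \emph{bottleneck} links of capacity $1/m$, and call it a block. Every bottleneck has a slow bypass. A packet that has to reach the end of the block quickly uses about one bottleneck per stage. At rate $1$ this fills all the bottlenecks of the block.

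Now add very fast connectors that string all $mM$ bottlenecks of the block into a single path. Build a larger chain of $M$ stages, each with $m$ parallel blocks. To reach the end of the larger chain quickly, a packet must cross about one block per stage along its fast connectors, and so it uses nearly every bottleneck in that block. The other $m-1$ blocks of the stage also contain receivers, and in each of them the packet still needs one bottleneck per stage. In total it uses about a $2/m$ fraction of all bottlenecks. Hence only about half of a stream of rate $1$ can be delivered quickly.

A coded policy does not pay twice. The receivers inside the blocks and the receivers of the larger chain each have a short fan, and coding serves all these fans with the same bottleneck capacity. Nesting the construction $L$ times limits fast routing to a rate of about $1/L$.

\subsection{Lower Bounds on the Delay Penalty}
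The \emph{$\Delta$-timely rate} of an uncoded policy is $\limsup_{T\to\infty}\E[Y_T]/T$, where $Y_T$ is the amount of data that arrives in the first $T$ slots and reaches all nodes within $\Delta$ slots. Our bounds on it hold for any arrival process. They also bound the mean delay. If the arrival rate is $\lambda$ and the $\Delta$-timely rate is at most $\lambda_0<\lambda$, then the mean time needed to reach all nodes is at least $(1-\lambda_0/\lambda)\Delta$.

\begin{framed}
\begin{theorem}\label{thm:lower}
Let $0<\delta\le1/10$, and let $L\ge1$, $M\ge1/\delta$ and $m\ge L/\delta$ be integers with $m$ odd. There are a static wired DAG, with at most $4(mM)^L$ nodes and broadcast capacity $1$, and a number $D$, such that:
\begin{enumerate}
\item[(a)] some coded policy achieves $(1-\delta,D)$;
\item[(b)] for $\Delta=\dfrac{\delta^2M}{30L}\,D$, every uncoded policy has $\Delta$-timely rate at most $\dfrac1{(1-4\delta)L}$.
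\end{enumerate}
There is also a symmetric network of the same size that satisfies (a), and satisfies (b) with twice the stated rate. In both cases all latencies can be made equal to $1$ by using $O((mM)^{2L})$ nodes.
\end{theorem}
\end{framed}
\begin{proof} See Appendix~\ref{app:lower}. \end{proof}

Taking $L=2$ and $\delta$ small gives the factors $\Omega(\sqrt n)$ and $\Omega(n^{1/4})$ stated in the introduction. They apply to every store-and-forward policy, and so to the throughput-optimal policies of \cite{massoulie,splm,stm,umw}. The symmetric network gives the following bound in the model of \cite{egp}, where each edge of a simple undirected graph carries one packet per round in each direction.

\begin{framed}
\begin{corollary}\label{cor:completion}
For all large $n$, there are a simple undirected graph with at most $n$ nodes, a source and a number $k$ such that broadcasting $k$ packets takes $\Omega(\log n/\log\log n)$ times as many rounds with routing as with coding.
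\end{corollary}
\end{framed}
\begin{proof} See Appendix~\ref{app:completion}. \end{proof}

Directed cycles make the penalty strictly larger, so part (a) of Theorem~\ref{thm:main} does need the network to be acyclic.
\begin{framed}
\begin{proposition}\label{prop:cyclic}
For every fixed $\beta\ge1$, we have $\alpha_{\mathrm{dir}}(n,\beta)=\Omega(n^{1/\lfloor\beta\rfloor})$. For fixed $1<\beta<2$, we have $\alpha_{\mathrm{dir}}(n,\beta)=\Theta(n)$.
\end{proposition}
\end{framed}
\begin{proof} See Appendix~\ref{app:cyclic}. \end{proof}

\section{Low-Delay Broadcast Policy for Wireless DAGs}\label{sec:policy}
Suppose that we want to reach a set $K$ of nodes, each of which has an $\bm x$-fan. If each node samples its own path, then link $e$ may be used with probability as large as $|K|x_e$. In a multicast problem a polynomial loss of this kind is unavoidable \cite{zk,ll}. In a broadcast problem, however, \emph{every} node has a fan. When two paths meet at a node $z$, we can discard what remains of both and continue toward the source with the fan of $z$.

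\subsection{The Backward Sweep}
Fix a DAG, a topological order that begins with $\rt$, and $\bm x$-fans $P_v$. Algorithm~\ref{alg:sweep} visits the nodes from last to first and makes paths meet as often as possible. It maintains a set of \emph{explorers}. Explorer $a$ has a home node, a law $\pi_a$ for a path $P$ from $\rt$ to its home, and a weight $\omega_a$. An explorer \emph{started at $v$} has home $v$, law $P_v$ and weight $1$.

An explorer does not draw its path until it retires. Each meeting that it misses distorts its law, and the weight records the distortion: at all times $\pi_a\le\omega_aP_v$, where $v$ is its home. It expires when the weight exceeds a threshold $\kappa>1$. The algorithm has a \emph{plain} mode, which needs fans only at the nodes of $K$, and a \emph{renewing} mode, which needs them at all nodes.

\begin{algorithm}[ht]
\caption{Backward Sweep for a set $K$, with threshold $\kappa$}\label{alg:sweep}
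\begin{algorithmic}[1]
\STATE Start one explorer at each node of $K$.
\FOR{each node $z\ne\rt$, from last to first}
\STATE For each live explorer $a$, let $q_a=\pi_a(z\in P)$. Let $q$ be the second largest of these numbers, counted with multiplicity, or $0$ if there are fewer than two. Put $p_a=\min\{q_a,q\}$. Draw one $\xi$ uniformly from $[0,1)$.
\STATE Every explorer with $\xi<p_a$ \emph{meets} at $z$. It draws a path from $\pi_a(\,\cdot\mid z\in P)$, outputs the part from $z$ onward, and retires.
\STATE Every other explorer with $p_a>0$ updates
\[
\pi_a\gets\frac{\pi_a-p_a\,\pi_a(\,\cdot\mid z\in P)}{1-p_a},\qquad \omega_a\gets\frac{\omega_a}{1-p_a}.
\]
\STATE Every explorer with $\omega_a>\kappa$ \emph{expires}. It draws a path from $\pi_a$ and retires.
\IF{the mode is renewing}
\STATE If a meeting took place, start one explorer at $z$.
\STATE For each explorer that just expired, let $y$ be the last node of its path that does not come after $z$ in the order. Output the part of the path from $y$ onward, and start one explorer at $y$.
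\ENDIF
\ENDFOR
\STATE Every remaining explorer draws a path from $\pi_a$, outputs all of it, and retires.
\end{algorithmic}
\end{algorithm}

\begin{framed}
\begin{lemma}\label{lem:sweep}
\begin{enumerate}
\item[(a)] In either mode, each link $e$ is output with probability at most $\kappa x_e$.
\item[(b)] In renewing mode, the output contains a path from $\rt$ to every node of $K$. If all fans are $\Lambda$-short, its expected total latency is at most $2\kappa|K|\Lambda/(\kappa-1)$.
\item[(c)] In plain mode, let $K'$ consist of the meeting nodes and the homes of the expired explorers. Every node of $K$ can be reached from $K'\cup\{\rt\}$ along output links, and $\E|K'|\le(1+1/\kappa)|K|/2$.
\end{enumerate}
\end{lemma}
\end{framed}
\begin{proof} See Appendix~\ref{app:sweep}. \end{proof}

\subsection{The Broadcast Policy}
Following the scheme of \cite{ks}, we cut a spanning tree into shallow pieces, connect the roots of the pieces by a second tree, cut that tree in turn, and so on. By Lemma~\ref{lem:sweep}, each new tree costs only $(1+\epsilon)\bm x$. In a DAG the first tree turns out to cost nothing extra, and this accounts for the exact exponent.

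\begin{framed}
\begin{lemma}\label{lem:packing}
Suppose that every node has a $\Lambda$-short $\bm x$-fan. Let $L\ge1$ be an integer, let $0<\epsilon\le1/2$, and put $\gamma=L(1+\epsilon)/(1-\epsilon)$. In each of the following cases, there is a random spanning tree $T$ with $\Prob(e\in T)\le\gamma x_e$ for all $e$, whose depth always obeys the stated bound.
\begin{enumerate}
\item[(a)] If $\mathcal G$ is a DAG, the depth is at most $3(L+1)\,n^{1/(L+1)}\Lambda/\epsilon$.
\item[(b)] If every link has a reverse link with the same latency and the same value of $x$, the depth is at most $3L\,n^{1/L}\Lambda/\epsilon$.
\end{enumerate}
\end{lemma}
\end{framed}
\begin{proof} See Appendix~\ref{app:packing}. \end{proof}

The policy is now easy to state. Take $\bar{\bm\mu}$, $\bm x$ and $\Lambda=2D/\epsilon$ from Lemma~\ref{lem:cut}(b). In a symmetric network, increase $\bar{\bm\mu}$ to the full capacity vector, so that $\bm x$ is symmetric. Run the links at the rates $\bar{\bm\mu}$ in every slot. Split the data of each slot among the trees of Lemma~\ref{lem:packing} in proportion to their probabilities, and forward each part down its tree without waiting.

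At arrival rate $\lambda'$, the load on link $e$ is at most $\lambda'\gamma(1+\epsilon)\bar\mu_e/\lambda$ in every slot. Since $(1-\epsilon)/(1+\epsilon)^2\ge1-3\epsilon$, this is at most $\bar\mu_e$ when $\lambda'=(1-3\epsilon)\lambda/L$. The delay is at most the largest depth of a tree. This proves the main result of the section.

\begin{framed}
\begin{theorem}\label{thm:upper}
Let $L\ge1$ be an integer and let $0<\epsilon<1/3$. If a coded policy achieves $(\lambda,D)$ in a static DAG, under any interference constraints, then an uncoded policy achieves
\[
\Big(\frac{(1-3\epsilon)\lambda}{L},\ \frac{6(L+1)}{\epsilon^2}\,n^{1/(L+1)}D\Big).
\]
In a symmetric network, an uncoded policy achieves the same rate with delay $6L\,n^{1/L}D/\epsilon^2$.
\end{theorem}
\end{framed}

\section{Low-Delay Broadcasting with Time-varying Connectivity}\label{sec:varying}
\paragraph{Configurations known in advance.}
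A time-expanded network is acyclic even when $\mathcal G$ is not. One plain sweep through a window therefore reduces the task of serving $K$ by the end of the window to that of serving a smaller set by its start. After $O(\log n)$ windows only the source is left.

\begin{framed}
\begin{theorem}\label{thm:known}
Fix any directed network, any interference constraints and any sequence of configurations, and let $J=\lceil\log_{4/3}(2n)\rceil$. If a coded policy achieves $(\lambda,D)$ on this sequence, then an uncoded policy that knows the sequence achieves
\[
\Big(\frac{\lambda}{8J},\ 2(J+1)D\Big).
\]
Moreover, if the network is static and $k$ units of data can be broadcast in $\tau$ slots with coding, then they can be broadcast in $4J\tau$ slots without coding.
\end{theorem}
\end{framed}
\begin{proof} See Appendix~\ref{app:known}. \end{proof}

For divisible data, the last statement extends the upper bound of \cite{egp} to directed networks. By Theorem~\ref{thm:main}(b), the loss in throughput cannot be reduced by more than a factor $O(\log\log n)$ if the loss in delay is to stay polylogarithmic.

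\paragraph{Random configurations.}
A coded transmission can be useful for many possible futures at once, whereas an uncoded one has to be chosen before the future is known. In the next theorem the possible futures play the role of the receivers of a multicast problem. The gadget is a Hamming-cube variant of the directed Steiner tree instances of Zosin and Khuller \cite{zk} and Li and Laekhanukit \cite{ll}.

\begin{framed}
\begin{theorem}\label{thm:random}
For infinitely many $n$, there is an $n$-node wired DAG, with unit latencies and with configurations that are i.i.d.\ over slots, such that:
\begin{enumerate}
\item[(a)] a causal coded policy achieves $(1,5)$;
\item[(b)] every causal uncoded policy has $n^{1/300}$-timely rate at most $n^{-1/300}$.
\end{enumerate}
\end{theorem}
\end{framed}
\begin{proof} See Appendix~\ref{app:random}. \end{proof}

\section{Conclusion}\label{sec:conclusion}
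We compared store-and-forward broadcast with coded broadcast when both throughput and delay matter. In static DAGs the delay penalty is polynomial at every constant fraction of the coded rate, and its exponent drops at the fractions $1/2,1/3,\dots$. A logarithmic loss in throughput brings the penalty down to a logarithm in every directed network with predictable topology, but not in networks with random topology.

Several questions remain open. For integer $\beta\ge2$ we know only that $\alpha_{\mathrm{DAG}}(n,\beta)$ lies between the orders $n^{1/(\beta+1)}$ and $n^{1/\beta}$. We have not found the exact exponent for unit latencies, and the exponent in Theorem~\ref{thm:random} is not optimized. For networks with directed cycles we do not know whether $\alpha_{\mathrm{dir}}(n,\beta)=n^{O(1/\beta)}$ for fixed $\beta$. Finally, our policies are centralized, and it would be useful to obtain their guarantees with local decisions.

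\begin{thebibliography}{99}
\bibitem{acly} R.~Ahlswede, N.~Cai, S.-Y.~R. Li, and R.~W. Yeung. Network information flow. \emph{IEEE Trans. Inform. Theory}, 46(4), 2000.
\bibitem{bfj} J.~Bang-Jensen, A.~Frank, and B.~Jackson. Preserving and increasing local edge-connectivity in mixed graphs. \emph{SIAM J. Discrete Math.}, 8(2):155--178, 1995.
\bibitem{cv} R.~Carr and S.~Vempala. Randomized metarounding. \emph{Random Structures and Algorithms}, 20(3), 2002.
\bibitem{cj} C.~Chekuri and R.~Jain. Approximation algorithms for hop constrained and buy-at-bulk network design via hop constrained oblivious routing. In \emph{ESA}, 2024.
\bibitem{cpt} J.~Chuzhoy, M.~Parter, and Z.~Tan. On packing low-diameter spanning trees. In \emph{ICALP}, 2020. arXiv:2006.07486.
\bibitem{edmonds} J.~Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, pages 91--96, 1973.
\bibitem{ek} M.~Elkin and G.~Kortsarz. A combinatorial logarithmic approximation algorithm for the directed telephone broadcast problem. \emph{SIAM J. Comput.}, 35(3), 2005.
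\bibitem{egp} G.~Emdin, R.~Guerraoui, and A.~Paramonov. On the completion time of broadcast. arXiv:2611.37489, 2026.
\bibitem{gh} I.~Gholami and M.~Hajiaghayi. Nonuniform buy-at-bulk network design: tight approximation and LP integrality gap. arXiv:2611.06894, 2026.
\bibitem{hwz} B.~Haeupler, D.~Wajc, and G.~Zuzic. Network coding gaps for completion times of multiple unicasts. In \emph{FOCS}, 2020.
\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58, 1963.
\bibitem{jaggi} S.~Jaggi, P.~Sanders, P.~A. Chou, M.~Effros, S.~Egner, K.~Jain, and L.~Tolhuizen. Polynomial time algorithms for multicast network code construction. \emph{IEEE Trans. Inform. Theory}, 51(6), 2005.
\bibitem{ks} S.~Kapoor and M.~Sarwat. Bounded-diameter minimum-cost graph problems. \emph{Theory Comput. Syst.}, 41(4), 2007.
\bibitem{ll} S.~Li and B.~Laekhanukit. Polynomial integrality gap of flow LP for directed Steiner tree. In \emph{SODA}, 2022. arXiv:2110.13350.
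\bibitem{marathe} M.~V. Marathe, R.~Ravi, R.~Sundaram, S.~S. Ravi, D.~J. Rosenkrantz, and H.~B. Hunt III. Bicriteria network design problems. \emph{J. Algorithms}, 28(1), 1998.
\bibitem{massoulie} L.~Massouli\'e, A.~Twigg, C.~Gkantsidis, and P.~Rodriguez. Randomized decentralized broadcasting algorithms. In \emph{INFOCOM}, 2007.
\bibitem{umw} A.~Sinha and E.~Modiano. Optimal control for generalized network-flow problems. arXiv:1611.08641, 2016.
\bibitem{splm} A.~Sinha, G.~Paschos, C.-p.~Li, and E.~Modiano. Throughput-optimal multihop broadcast on directed acyclic wireless networks. arXiv:1507.05240, 2015.
\bibitem{stm} A.~Sinha, L.~Tassiulas, and E.~Modiano. Throughput-optimal broadcast in wireless networks with dynamic topology. arXiv:1604.00576, 2016.
\bibitem{wc} C.-C. Wang and M.~Chen. Sending perishable information: coding improves delay-constrained throughput even for single unicast. In \emph{ISIT}, 2014.
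\bibitem{zk} L.~Zosin and S.~Khuller. On directed Steiner trees. In \emph{SODA}, 2002.
\end{thebibliography}

\section{Appendix}
We use the multicast coding theorem \cite{acly,jaggi} in the following form. In a DAG with integer capacities, if the maximum flow from the source to each of a given set of sinks is at least $k$, then a linear code over a large enough field delivers the same $k$ source symbols to all of these sinks. By scaling, the same holds for rational capacities and divisible data.

\subsection{Proof of Lemma \ref{lem:cut}}\label{app:cut}
(a) Take a cut of finite capacity that separates $(\rt,t_0)$ from $(v,t_1)$. No storage link leaves its source side, so all nodes $(\rt,t)$ lie on that side. Fix the random choices of the policy and all the data except the $\lambda W$ units that arrive in the first $W$ slots of the window. Messages sent before the window do not depend on these units. By induction on $t$, what a node $(u,t)$ on the sink side knows is determined by the messages on the links of the cut. Node $(v,t_1)$ knows all $\lambda W$ units, so the cut has capacity at least $\lambda W$.

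Hence there is a flow of value $\lambda W$ to $(v,t_1)$. Decomposing it into paths and dividing by $\lambda W$ gives the fan.

(b) Take $W=\lceil D/\epsilon\rceil$ and let $\bar{\bm\mu}\in\Gamma$ be the average of $\bm\mu(t)$ over one window. Project the paths of (a) to $\mathcal G$ and remove their cycles. The resulting paths have latency at most $W+D\le2D/\epsilon$. They use link $e$ with probability at most $(W+D)\bar\mu_e/(\lambda W)\le(1+\epsilon)\bar\mu_e/\lambda$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
\subsubsection*{Part (a): The network and the coded policy}
We define blocks $H_0,\dots,H_L$. Each has two terminals, an entry $s$ and an exit $s'$. We first give the links nonnegative \emph{lengths}, and later convert these to latencies. Links called \emph{bottlenecks} have capacity $1/m$, and all other links have capacity $1$.

The block $H_0$ has a bottleneck $s\to s'$ of length $0$. It also has a bypass $s\to y\to s'$ through a third node $y$, whose two links have lengths $M$ and $0$.

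For $j\ge1$, the block $H_j$ has \emph{junctions} $s=z_0,z_1,\dots,z_M=s'$. Between $z_{i-1}$ and $z_i$ lies \emph{stage} $i$. It consists of $m$ new copies $B_1,\dots,B_m$ of $H_{j-1}$, where $B_a$ has terminals $s_a$ and $s'_a$, and of the following \emph{connectors}:
\begin{itemize}
\item $z_{i-1}\to s_a$, of length $0$ if $a=1$ and of length $1$ otherwise;
\item $s'_a\to z_i$, of length $0$ if $a=m$ and of length $1$ otherwise;
\item $s'_a\to s_{a+1}$, of length $0$, for $1\le a<m$.
\end{itemize}
This defines a DAG. In the symmetric version every link is two-way, and the connectors of the third kind are replaced by links of length $0$ between $s'_a$ and $s'_{a+1}$ for odd $a<m$, and between $s_a$ and $s_{a+1}$ for even $a<m$. A two-way bottleneck counts as one bottleneck.

We say that a simple path \emph{traverses} a block if it contains a subpath inside the block that joins the two terminals. In both versions, a simple path inside a stage that joins its two junctions has the following properties.
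\begin{itemize}
\item[(P1)] It traverses at least one of $B_1,\dots,B_m$. Indeed, no connector leads from the set $\{z_{i-1},s_1,\dots,s_m\}$ to the set $\{z_i,s'_1,\dots,s'_m\}$.
\item[(P2)] If it uses no connector of length $1$ of this stage, then it traverses all of $B_1,\dots,B_m$. Indeed, the connectors of length $0$ put these blocks in series. In the symmetric version this uses that $m$ is odd.
\end{itemize}
By induction, each block contains a path of length $0$ from its entry to its exit. We call it the \emph{thread} of the block.

The network is $H_L$, with its entry as the source. Let $n_j$ be the number of nodes of $H_j$. Then $n_0=3$ and $n_j=M+1+mMn_{j-1}$, so $n_j+1\le4(mM)^j$. The number of links is $O((mM)^j)$.

\begin{lemma}\label{lem:paths}
For every node $v$ of $H_j$ there is a list of $m$ paths from the entry to $v$, each of length at most $(2j+1)M$, such that each bottleneck lies on at most one of them. None of them ends with a bottleneck.
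\end{lemma}
\begin{proof}
In $H_0$, use the bypass, or an initial part of it, $m$ times. In $H_j$, path number $a$ crosses each stage that precedes $v$ along the thread of that stage's block $B_a$. This adds at most $2$ to its length per stage. If $v$ is a junction we are done. Otherwise all $m$ paths take the connector to the entry of the copy of $H_{j-1}$ that contains $v$, and continue by induction. The part before this entry has length at most $2M$.
\end{proof}

Let $Q=\lceil n_L/M\rceil$. Give a link of length $l>0$ the latency $Ql$, and give a link of length $0$ the latency $1$. A simple path of length $l$ then has latency between $Ql$ and $Ql+QM$. Sending $1/m$ along each path of Lemma~\ref{lem:paths} gives a feasible flow of value $1$ to $v$. The bypass nodes of the DAG have incoming capacity $1$, so its broadcast capacity is exactly $1$.

To obtain unit latencies, subdivide each link of latency $\ell$ into $\ell$ links of the same capacity. Bottlenecks are not subdivided, and the result has $O((mM)^LQM)=O((mM)^{2L})$ nodes. For a new node on a link $(u,v)$, extend the $m$ paths to $u$ along that link and remove any cycles. So, with or without subdivision, every node has $m$ paths that share no bottleneck, do not end with a bottleneck, and have latency at most
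\[
(2L+3)QM\le\Lambda:=5LQM .
\]

Let $W=\lceil\Lambda/\delta\rceil$ and divide time into frames of $W+\Lambda$ slots. Repeating the flow to $v$ for $W$ slots gives a flow of value $W$ to $v$ in the time-expanded network of a frame. By the multicast coding theorem, $W$ units can be delivered to all nodes within one frame. At rate $1-\delta$, at most $W$ units arrive during a frame, and we send them in the next one. The delay is at most $2(W+\Lambda)\le D:=30LQM/\delta$. With this value of $D$, the deadline in the theorem is $\Delta=\delta QM^2$.

\subsubsection*{Part (b): The bound for uncoded policies}
\begin{lemma}\label{lem:miss}
A simple path of length $l$ inside $H_j$ that joins its terminals misses at most a fraction $l/M$ of the bottlenecks of $H_j$.
\end{lemma}
\begin{proof}
In $H_0$, a path that misses the bottleneck has length $M$. For $j\ge1$, let $l_i$ be the length of the path within stage $i$. It suffices to show that the path misses at most a fraction $l_i$ of the bottlenecks of that stage, since we may then average over the $M$ stages. This is trivial if $l_i\ge1$. Otherwise, by (P2), the path traverses every block of the stage. By induction it misses at most a fraction $l_i/M$ of the bottlenecks in each.
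\end{proof}

\begin{lemma}\label{lem:tree}
Every spanning tree $T$ of $H_L$ of depth at most $\delta QM^2$ contains at least a fraction $(1-4\delta)L/m$ of the bottlenecks.
\end{lemma}
\begin{proof}
Every path of $T$ from the source has length at most $\delta M^2$. Let $f_j$ be the minimum, over all copies $B$ of $H_j$ in the network, of the fraction of the bottlenecks of $B$ that lie in $T$.

Fix a copy $B$ of $H_j$ with $j\ge1$. It is attached to the rest of the network only at its terminals. Label each junction of $B$ by the last terminal of $B$ on its tree path. Then $z_0$ has label $s$ and $z_M$ has label $s'$, so there is an $i$ such that $z_{i-1}$ has label $s$ and $z_i$ has label $s'$. Thus $T$ contains, inside $B$, a path from $s$ to $z_{i-1}$ and a path from $s'$ to $z_i$. Either may be trivial. Together they cross all stages except stage $i$, and their total length is at most $2\delta M^2$.

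By (P1), we can select one traversed copy of $H_{j-1}$ in each of these $M-1$ stages. By Lemma~\ref{lem:miss}, the fractions of bottlenecks that $T$ misses in the selected copies sum to at most $2\delta M$. There are at least $(m-1)M$ other copies of $H_{j-1}$ in $B$, and $T$ contains at least a fraction $f_{j-1}$ of the bottlenecks of each. Therefore
\[
f_j\ge\frac{M-1-2\delta M+(m-1)Mf_{j-1}}{mM}\ge\frac{1-3\delta}{m}+\Big(1-\frac1m\Big)f_{j-1}.
\]
Since $f_0\ge0$ and $L/m\le\delta$, we obtain
\[
f_L\ge(1-3\delta)\Big(1-\big(1-\tfrac1m\big)^L\Big)\ge(1-3\delta)\frac Lm\Big(1-\frac L{2m}\Big)\ge(1-4\delta)\frac Lm.\qedhere
\]
\end{proof}

Let $F$ be the number of bottlenecks. A piece of data that reaches all nodes within $\Delta$ slots defines a spanning tree of $H_L$ of depth at most $\Delta$. This remains true after subdivision, by looking only at the original nodes. By Lemma~\ref{lem:tree}, the piece is sent on at least $(1-4\delta)LF/m$ bottlenecks. In the DAG the bottlenecks carry at most $F/m$ units per slot in total, so
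\[
Y_T\cdot(1-4\delta)LF/m\le(T+\Delta)F/m .
\]
Letting $T\to\infty$ proves the bound. In the symmetric network the right side doubles. \qed

\subsection{Proof of Corollary \ref{cor:completion}}\label{app:completion}
Take the subdivided symmetric network of Appendix~\ref{app:lower} with $\delta=1/10$, $m=10L+1$ and $M=10L^2$. Replace each node by a clique of $m$ numbered clones. Replace each bottleneck by one edge between the first clones of its ends. Replace each other link by $m$ edges, joining clones with equal numbers. Add a new source adjacent to all clones of the old source. This is a simple graph with $L^{O(L)}$ nodes, so we can take $L=\Omega(\log n/\log\log n)$.

Fix a clone of a node $v$, and lift the $m$ paths to $v$ by letting path $a$ use the clones numbered $a$. In a clique where it starts or finishes a bottleneck, it uses the edge between clones $a$ and $1$. In the clique of $v$, it uses the edge from clone $a$ to the chosen clone. No edge is needed when the two clones coincide. The lifted paths are edge-disjoint and have at most $\Lambda'=2\Lambda+2\le12LQM$ edges. By the multicast coding theorem, $k=m\Lambda'$ packets can be broadcast with coding in $2\Lambda'$ rounds.

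Suppose that routing takes $\tau$ rounds. If $\tau>\delta QM^2=L^2QM$, then $\tau\ge L\Lambda'/12$. Otherwise, the edges that carry any one packet project to a subgraph that contains a spanning tree of $H_L$ of depth at most $\delta QM^2$. By Lemma~\ref{lem:tree}, we have $k\cdot0.6LF/m\le2F\tau$, and so $\tau\ge0.3L\Lambda'$. In both cases the ratio is at least $L/24$. \qed

\subsection{Proof of Proposition \ref{prop:cyclic}}\label{app:cyclic}
In the directed construction of Appendix~\ref{app:lower}, replace $H_1$ by the following block with $2m+2$ nodes. It has an entry $s$, a hub $y$, and $m$ bottlenecks $s_a\to s'_a$ of length $0$. Its exit is $s'_m$. The links $s\to s_1$ and $s'_a\to s_{a+1}$ have length $0$. The links $s\to s_a$ for $a>1$, and the links $s'_a\to y$ and $y\to s'_a$ for all $a$, have length $M$.

Each $s_a$ is reached directly from $s$. The hub is reached by $m$ paths, one through each bottleneck, and each $s'_a$ is reached by extending these paths and removing cycles. All these paths have length at most $3M$, so the coded policy works as before. A path from entry to exit that uses no link of length $M$ contains all $m$ bottlenecks, so Lemma~\ref{lem:miss} still holds. Only bottlenecks enter the set $\{y,s'_1,\dots,s'_m\}$, so $f_1\ge1/m$, and Lemma~\ref{lem:tree} still holds.

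Hence statements (a) and (b) of Theorem~\ref{thm:lower} hold for a directed network with at most $(2m+3)(mM)^{L-1}$ nodes. Take $L=\lfloor\beta\rfloor+1$, and fix $\delta$ so small that $(1-5\delta)L>\beta$. Then $(1-\delta)/\beta>1/((1-4\delta)L)$, and the penalty is $\Omega(M)=\Omega(n^{1/\lfloor\beta\rfloor})$.

For the upper bound, apply Lemma~\ref{lem:cut}(b) with $\epsilon=\min\{1/2,\beta-1\}$, and delete the links of latency above $2D/\epsilon$. Every cut that separates a node from $\rt$ still has $\bm x$-capacity at least $1$. By the fractional form of Edmonds' theorem \cite{edmonds}, there is then a random spanning tree that uses each link $e$ with probability at most $x_e$. Its depth is at most $2nD/\epsilon$. Splitting the stream among these trees achieves the rate $\lambda/(1+\epsilon)$ with that delay. \qed

\subsection{Proof of Lemma \ref{lem:sweep}}\label{app:sweep}
We call the iteration for node $z$ \emph{step $z$}. We begin with four observations.

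\emph{(i) A meeting involves at least two explorers.} If $\xi<p_a$ for some $a$, then $\xi<q$. The two explorers with the largest values of $q_a$ both have $p_a=q$, so both meet.

\emph{(ii) Given the history up to the end of any step, the path that a live explorer eventually draws has law $\pi_a$.} In the next step, the explorer draws from $\pi_a(\cdot\mid z\in P)$ with probability $p_a$. Otherwise it passes to the updated law of line 5. The mixture of these two laws is $\pi_a$, so the claim follows by backward induction over the steps. The updated law is a probability distribution because $p_a\le q_a$. It is at most $\pi_a/(1-p_a)$, which preserves the inequality $\pi_a\le\omega_aP_v$, where $v$ is the home of $a$.

\emph{(iii) Given the history up to its start, an explorer expires with probability at most $1/\kappa$.} Follow its weight, setting it to $0$ if the explorer meets and freezing it if the explorer expires. A step multiplies this quantity by $1/(1-p_a)$ with probability $1-p_a$, and by $0$ otherwise. So it is a nonnegative supermartingale that starts at $1$. It ends above $\kappa$ if the explorer expires, and Markov's inequality gives the claim.

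\emph{(iv) After step $z$, at most one live explorer gives positive probability to paths through $z$.} After line 5, an explorer that did not meet has probability $(q_a-p_a)/(1-p_a)$ of using $z$. This is positive only if $q_a>q$, which holds for at most one explorer $a^*$. All other explorers that expire in this step draw paths that avoid $z$, so their successors have homes before $z$ and cannot use $z$. If there is no meeting, only $a^*$ or its single successor can use $z$. If there is a meeting, then $a^*$, if it exists, takes part in it because $p_{a^*}=q$. In that case only the new explorer at $z$ can use $z$.

\medskip
(a) Let $e$ be a link with head $z$. Every link that is output up to and including step $z$ has its head after $z$. Explorers started in later steps have homes before $z$, so their paths avoid $z$. By (ii) and (iv), only one of the explorers alive at the end of step $z$ can ever output $e$. Call it $a$, and let $v$ be its home. It has not expired, so $\omega_a\le\kappa$. By (ii), its conditional probability of outputting $e$ is at most
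\[
\pi_a(e\in P)\le\omega_aP_v(e\in P)\le\kappa x_e .
\]

(b) The part that an explorer outputs ends at its home. It begins either at $\rt$ or at the home of an explorer that was started later. By induction from the last explorer to the first, all homes can be reached from $\rt$ along output links.

Let $N$ be the total number of explorers. It is bounded, since at most $|K|$ are alive at a time. An expiry leaves the number of live explorers unchanged. A meeting of $j\ge2$ explorers lowers it by $j-1\ge j/2$, and a retirement in the last line lowers it by $1$. So at most $2|K|$ explorers retire without expiring. Summing (iii) over the explorers in order of creation gives $(1-1/\kappa)\,\E N\le2|K|$. Each explorer outputs part of one fan path, of latency at most $\Lambda$. This proves the bound.

(c) An explorer that does not expire outputs a path to its home from a meeting node or from $\rt$. If $X$ explorers expire, then $|K'|\le X+(|K|-X)/2$ by (i), and $\E X\le|K|/\kappa$ by (iii). \qed

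\subsection{Proof of Lemma \ref{lem:packing}}\label{app:packing}
We first describe how to \emph{cut a tree $T$ at spacing $h$}. Choose $\theta$ uniformly from $[0,h)$. Mark the head of each link $(u,v)$ of $T$ for which the interval $(\mathrm{depth}(u),\mathrm{depth}(v)]$ contains a point of $\theta+h\mathbb Z$. The expected number of marked nodes is at most the latency of $T$ divided by $h$. Every node of $T$ is reached from a marked node or from $\rt$ by a path in $T$, possibly trivial, of latency at most $h$.

\subsubsection*{Part (a): DAGs}
Delete the links of latency above $\Lambda$, which no fan uses. Put $h=3\Lambda n^{1/(L+1)}/\epsilon$, and let $\mathcal T$ be the set of spanning trees of depth at most $(L+1)h$. We have to show that $\gamma\bm x$ dominates a convex combination of incidence vectors of trees in $\mathcal T$. By the separating hyperplane theorem, as in \cite{cv}, it suffices to find, for every $\bm w\in\mathbb R_+^E$, a tree $T\in\mathcal T$ with $w(T)\le\gamma\,\bm w\cdot\bm x$.

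For $v\ne\rt$, let $b_v$ be the least weight of a link entering $v$. Put $w'_e=w_e-b_v\ge0$ for each link $e$ entering $v$. A spanning tree enters each $v\ne\rt$ exactly once, and the links entering $v$ have total $\bm x$-value at least $1$. Hence, with $b=\sum_vb_v$, every spanning tree $T$ satisfies
\begin{equation}\label{eq:reduced}
w(T)=b+w'(T),\qquad\text{while}\qquad\bm w\cdot\bm x\ge b+\bm w'\cdot\bm x .
\end{equation}
Choose a link of least weight entering each $v\ne\rt$. Since $\mathcal G$ is acyclic, these links form a spanning tree $T_0$. It has $w'(T_0)=0$ and latency at most $n\Lambda$.

Cut $T_0$ at spacing $h$, and let $K_1$ be the marked set. For $j=1,\dots,L$, run the renewing sweep for $K_j$ with $\kappa=1+\epsilon$. Let $T_j$ be a tree in its output that contains $K_j$. Cut $T_j$ at spacing $h$, and let $K_{j+1}$ be the marked set. Then $\E|K_1|\le n\Lambda/h$, and Lemma~\ref{lem:sweep}(b) gives $\E|K_{j+1}|\le\frac{3\Lambda}{\epsilon h}\E|K_j|$. Therefore
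\[
\E|K_{L+1}|\le\frac{n\Lambda}{h}\Big(\frac{3\Lambda}{\epsilon h}\Big)^{L}=\frac\epsilon3 ,
\]
so $K_{L+1}$ is empty with probability at least $1-\epsilon$. By Lemma~\ref{lem:sweep}(a),
\[
\E\sum_{j=1}^Lw'(T_j)\le L(1+\epsilon)\,\bm w'\cdot\bm x .
\]
Hence there is an outcome with $K_{L+1}=\emptyset$ and $\sum_jw'(T_j)\le\gamma\,\bm w'\cdot\bm x$.

In this outcome, every node is within latency $h$ of $K_1\cup\{\rt\}$ along $T_0$, and every node of $K_j$ is within latency $h$ of $K_{j+1}\cup\{\rt\}$ along $T_j$. So a shortest-latency tree $T$ of $T_0\cup\dots\cup T_L$ belongs to $\mathcal T$. By \eqref{eq:reduced} and $\gamma\ge1$,
\[
w(T)\le b+\gamma\,\bm w'\cdot\bm x\le\gamma\,\bm w\cdot\bm x .
\]

\subsubsection*{Part (b): Symmetric networks}
We replace the sweep by a theorem of Bang-Jensen, Frank and Jackson \cite{bfj}. Suppose that in a directed multigraph every node other than $\rt$ has in-degree at least its out-degree. Then, for every $k$, there are $k$ link-disjoint trees, not necessarily spanning, each of which contains every node that has $k$ link-disjoint paths from $\rt$.

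Given $K$, let $y_e$ be the largest probability with which the fan of a node of $K$ uses $e$, or uses the reverse of $e$. Then $\bm y$ is symmetric, $\bm y\le\bm x$, and $\sum_ey_e\ell_e\le2|K|\Lambda$. Apply the theorem to the multigraph with $\lceil ky_e\rceil$ copies of each link $e$, and pick one of the $k$ trees uniformly. A subsequential limit as $k\to\infty$ is a random tree that contains $K$ and uses each $e$ with probability at most $y_e$. Its expected latency is at most $2|K|\Lambda$.

Put $h=3\Lambda n^{1/L}/\epsilon$ and $K_1=V\setminus\{\rt\}$. For $j=1,\dots,L$, draw such a tree $T_j$ for $K_j$, cut it at spacing $h$, and let $K_{j+1}$ be the marked set. Then $\E|K_{L+1}|\le n(2\Lambda/h)^L\le\epsilon$. Condition on $K_{L+1}=\emptyset$ and take a shortest-latency tree of $T_1\cup\dots\cup T_L$. It is spanning, has depth at most $Lh$, and uses $e$ with probability at most $Lx_e/(1-\epsilon)\le\gamma x_e$. \qed

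\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}
Since $(1-\delta)(1-4\delta)\ge1-5\delta$, Theorem~\ref{thm:lower} shows that
\begin{equation}\label{eq:lower}
\alpha_{\mathrm{DAG}}\big(4(mM)^L,\beta\big)\ge\frac{\delta^2M}{30L}\qquad\text{whenever }\beta<(1-5\delta)L .
\end{equation}
The same bound holds for $\alpha_{\mathrm{sym}}$ whenever $\beta<(1-5\delta)L/2$.

(a) For the lower bound, take $L=\lceil\beta\rceil>\beta$. Fix $\delta$ with $(1-5\delta)L>\beta$, fix an odd $m\ge L/\delta$, and apply \eqref{eq:lower} with $M=\lfloor(n/4)^{1/L}/m\rfloor$. For the upper bound, apply Theorem~\ref{thm:upper} with $L=\lfloor\beta\rfloor$ and $\epsilon=(1-L/\beta)/3$. The rate is then $\lambda/\beta$, and $L+1=\lceil\beta\rceil$.

(b) Let $n$ be large, and note that $\log n\le\sqrt\alpha$. For the upper bound, apply Theorem~\ref{thm:upper} with $\epsilon=1/4$ and $L=\lceil3\log n/\log\alpha\rceil$. The rate is $\lambda/(4L)$. In both classes of networks the delay is at most $96(L+1)\alpha^{1/3}D\le\alpha D$.

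For the lower bound, let $L=\lfloor\log n/(3\log\alpha)\rfloor$. If $L=0$, the claim follows from $\beta\ge1$. Otherwise take $\delta=1/10$, $m=10L+1$ and $M=\lfloor3000L\alpha\rfloor+1$. Then $mM=O(\alpha^2)$, so $4(mM)^L\le\alpha^{3L}\le n$. By \eqref{eq:lower} and its symmetric version, both penalties exceed $\alpha$ for every $\beta<L/4$. \qed

\subsection{Proof of Theorem \ref{thm:known}}\label{app:known}
Use the link rates $\bm\mu(t)$ of the coded policy, and divide time into windows of $2D$ slots. Apply Lemma~\ref{lem:cut}(a) with $W=D$. In the time-expanded network of each window, every node at the final time has an $\bm x$-fan with $x_{(e,t)}=\mu_e(t)/(\lambda D)$.

For the data that arrives in window $i$, we build a random delivery plan on the windows $i+1,\dots,i+J$, working backward. Let $K_J=V\setminus\{\rt\}$. For $j=J,\dots,1$, run the plain sweep with $\kappa=2$ in the time-expanded network of window $i+j$, for the copies of $K_j$ at the final time. Let $K_{j-1}$ be the set of nodes $v\ne\rt$ that have a copy $(v,t)$ in the resulting set $K'$.

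By Lemma~\ref{lem:sweep}(c), the output of this sweep takes data held by all of $K_{j-1}\cup\{\rt\}$ at the start of window $i+j$ to all of $K_j$ by its end. Also $\E|K_0|\le n(3/4)^J\le1/2$. Condition on the event $K_0=\emptyset$, which has probability at least $1/2$. The plan then takes data from the source to every node. By Lemma~\ref{lem:sweep}(a), it uses $(e,t)$ with conditional probability at most $4x_{(e,t)}$.

At rate $\lambda/(8J)$, window $i$ brings $\lambda D/(4J)$ units. Split them among the plans in proportion to their conditional probabilities. Each slot is used by the data of at most $J$ windows, so the load on link $e$ in slot $t$ is at most
\[
J\cdot\frac{\lambda D}{4J}\cdot\frac{4\mu_e(t)}{\lambda D}=\mu_e(t).
\]
All data of window $i$ is delivered by the end of window $i+J$, so the delay is at most $2(J+1)D$.

For the last statement, the argument of Appendix~\ref{app:cut} gives fans with $x_{(e,t)}=\mu_e(t)/k$ in the time-expanded network of the $\tau$ slots. Repeat these link rates for $J$ windows of $\tau$ slots and construct the random plan as above. It uses $(e,t)$ with probability at most $4\mu_e(t)/k$, so it can carry $k/4$ units. Four repetitions deliver all the data. \qed

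\subsection{Proof of Theorem \ref{thm:random}}\label{app:random}
Let $d$ be a large multiple of $4$, let $X=\{0,1\}^d$, and let $\dist$ be the Hamming distance. Write $u\sim v$ if $\dist(u,v)=d/4$. Put
\[
N_1=\binom d{d/2},\qquad N_2=\binom d{d/4},\qquad g=e^{d/128},\qquad h=\lceil g^{1/3}\rceil .
\]
The network has a link $\rt\to y_0$ of capacity $1$, and $h$ gadgets. Gadget $i$ has a sink $y_i$ and three layers of nodes $a_u$, $b_v$ and $b'_v$, where $u,v\in X$. Its links are:
\begin{itemize}
\item $\rt\to a_u$, of capacity $1/N_1$;
\item $a_u\to b_v$ for $u\sim v$, of capacity $1$;
\item $b_v\to b'_v$, of capacity $1/N_2$;
\item $b'_v\to y_i$, of capacity $1$;
\item a link of capacity $1$ from $y_{i-1}$ to each node of the three layers.
\end{itemize}
In every slot $t$, a point $Z(t)$ is drawn uniformly from $X$, independently of everything else. The link $b'_v\to y_i$ is ON exactly when $v\sim Z(t)$. All other links are always ON. The network is a DAG, and it has $n=2+h(3\cdot2^d+1)\le e^{0.7d}$ nodes for large $d$.

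\subsubsection*{Part (a): The coded policy}
Fix $z\in X$. Choose $u$ uniformly at distance $d/2$ from $z$, and then choose $v$ uniformly subject to $u\sim v\sim z$. By symmetry, $v$ is uniform among the $N_2$ points with $v\sim z$. So the random path $\rt\to a_u\to b_v\to b'_v$ is a feasible flow of value $1$ to the set $\{b'_v:v\sim z\}$.

Apply the multicast coding theorem with one auxiliary sink for each $z$. It gives a single code for one unit of data that can be decoded from $\{b'_v:v\sim z\}$, whatever $z$ is. Use this code for the data of every slot in every gadget. Each $y_i$ then knows the data after at most $4$ slots. In one more slot it forwards the data to the three layers of the next gadget, if there is one.

\subsubsection*{Part (b): The bound for causal uncoded policies}
Call $u$ \emph{close} to $Z$ if $\dist(u,Z)\le7d/16$. For uniform $Z$ and any $u\sim v$, we claim that
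\begin{equation}\label{eq:tails}
\Prob(u\text{ is close to }Z)\le\frac1g,\qquad\Prob(u\text{ is not close to }Z\mid v\sim Z)\le\frac1g .
\end{equation}
Both follow from Hoeffding's inequality \cite{hoeffding}: the number of successes in $k$ draws, with or without replacement, falls at least $s$ below its mean with probability at most $e^{-2s^2/k}$. For the first bound take $k=d$ and $s=d/16$. For the second, let $O$ be the number of coordinates in which both $u$ and $Z$ differ from $v$. Given $v\sim Z$, it is hypergeometric with $d/4$ draws and mean $d/16$. Since $\dist(u,Z)=d/2-2O$, the point $u$ fails to be close only if $O<d/32$. Now take $k=d/4$ and $s=d/32$.

Let $\Delta=2h$, and consider a piece of data that reaches all nodes within $\Delta$ slots. In its spanning tree, the path to $y_i$ either passes through $y_{i-1}$ or has the form $\rt\to a_u\to b_v\to b'_v\to y_i$. Call the second case a \emph{direct delivery}. If there were no direct delivery, the path to $y_h$ would have at least $2h+1$ links. So the piece has a direct delivery, in some gadget, within $\Delta$ slots of its arrival.

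Now fix any piece, a gadget $i$ and a slot $t$. Let $A$ be the set of $u$ for which the piece was sent on $\rt\to a_u$ before slot $t$. Let $B$ be the set of $v$ for which it was sent on $b_v\to b'_v$ before slot $t$. By causality, $A$ and $B$ are independent of $Z(t)$. For each $v\in B$ that has some $u\in A$ with $u\sim v$, fix one such point $u(v)$.

A direct delivery whose last link is used in slot $t$ requires $v\sim Z(t)$ for one of these $v$. Then either some point of $A$ is close to $Z(t)$, or $v\sim Z(t)$ and $u(v)$ is not close to $Z(t)$. By \eqref{eq:tails}, its probability given $A$ and $B$ is at most
\begin{equation}\label{eq:direct}
\frac1g\Big(|A|+\frac{N_2}{2^d}|B|\Big).
\end{equation}

Integrate over the data that arrives in the first $T$ slots. The sets $A$ and $B$ only grow, so we may bound them by their values after $T+\Delta$ slots. By the capacity constraints, the integral of $|A|$ is at most $(T+\Delta)2^d/N_1\le(T+\Delta)(d+1)$, and the integral of $|B|$ is at most $(T+\Delta)2^d/N_2$. Summing \eqref{eq:direct} over the $h$ gadgets and the $\Delta$ slots available to each piece gives
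\[
\E Y_T\le\frac{h\Delta(d+2)}{g}\,(T+\Delta).
\]
Hence the $\Delta$-timely rate is at most $2h^2(d+2)/g\le8(d+2)e^{-d/384}$. Finally, $n^{1/300}\le e^{d/428}$. For large $d$, the deadline $\Delta$ therefore exceeds $n^{1/300}$, and the rate is below $n^{-1/300}$. \qed

\end{document}
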